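# Finiteness of limit cycles for three competing species

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every three-dimensional competitive Lotka–Volterra system has finitely many limit cycles. Xiao and Li proved this in 2000 for systems without heteroclinic polycycles. We also prove that the number of limit cycles is locally bounded outside an explicit set of parameters of codimension two. In particular, it is locally bounded throughout Zeeman's 33 stable classes.

## 1. Introduction

Consider on $\mathbb R^3_+$ the vector field $X_\lambda$ given by

$$\dot x_i=x_if_i(x),\qquad f(x)=r-Ax,\qquad \lambda=(r,A)\in(0,\infty)^{12}.\tag{1}$$

A *limit cycle* is an isolated periodic orbit, and $\mathcal N(\lambda)$ denotes the number of limit cycles. Let $R_j$ be the nonzero equilibrium on the $j$th axis. The *invasion matrix* $G$ has entries $g_{ij}=f_i(R_j)$, so its diagonal is zero.

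### Known results

Zeeman [Z] divided the generic systems (1) into 33 stable classes. Only classes 26–31 have periodic orbits [Z, DZ]. Hofbauer and So [HSo] found two limit cycles and conjectured that two is the maximum. This is false. The record is now nine, due to Wang, Shao and Dai [WSD] and to Li, Tian and Yu [LTY]. Both examples are in class 27, where $R_1,R_2,R_3$ form a heteroclinic cycle.

In the other direction, the best general result I know is that of Xiao and Li [XL]: *$\mathcal N(\lambda)$ is finite if (1) has no heteroclinic polycycle.* This hypothesis fails throughout class 27. There, a classical criterion [HSi] keeps periodic orbits away from the heteroclinic cycle when $\det G\neq0$. It says nothing about neutral cycles, or about how many limit cycles can bifurcate from them.

For planar analytic fields, non-accumulation on hyperbolic polycycles is due to Ilyashenko [I]. For planar families see [R, KRS, M]. A uniform bound for planar polynomial fields of given degree was announced in 2026 (see [O]). These results do not apply to (1). Its periodic orbits lie on an invariant surface, Hirsch's carrying simplex, but that surface is in general not analytic.

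### New results

**Theorem A.** *Every system (1) has finitely many limit cycles.*

**Theorem B.** *Suppose that at $\lambda_0$ the equilibria in $\mathbb R^3_+$ are isolated and $G$ has no zero row and no zero column. Then $\mathcal N$ is bounded on a neighbourhood of $\lambda_0$.*

The hypothesis of Theorem B can fail only if two off-diagonal entries of $G$ vanish or $\operatorname{rank}(A\,|\,r)<3$. These conditions have codimension two. The hypothesis holds whenever the boundary equilibria are hyperbolic. Hence $\mathcal N$ is bounded on compact subsets of each stable class, including at neutral heteroclinic cycles and centres.

The bounds are not effective, and I do not prove that one bound serves for all parameters.

### Method

The carrying simplex is unordered, so it meets each positively directed leaf at most once. Projecting along such leaves replaces it by a better model, with no need to prove that it is smooth. Mierczyński, Niu and Ruiz-Herrera [MNR] do this near an interior fixed point, with an invariant foliation. We use a similar projection, with straight leaves, to classify the limits of periodic orbits and to show that nearby periodic orbits close after one turn.

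The model in [MNR] is an invariant manifold of finite smoothness, which cannot give finiteness. We instead solve only the contracting part of the periodicity equations. One analytic scalar equation remains.

Near a hyperbolic heteroclinic cycle, we show that this equation belongs to a quasi-analytic class with uniform bounds on zeros. The parabolic domains and the Phragmén–Lindelöf argument come from Ilyashenko [I]. Division by an ideal of coefficients goes back to Bautin, and was developed for planar polycycles by Roussarie [R] and Mourtada [M]. One non-hyperbolic cycle remains, and an exact integral identity handles it.

## 2. Limits of periodic orbits

We write $x\gg0$ if all $x_i>0$. We use the following known facts [H1, H2, Z].

There is a compact invariant set $\Sigma=\Sigma_\lambda$, the *carrying simplex*, which radial projection maps homeomorphically onto the standard simplex. It contains every compact invariant subset of $\mathbb R^3_+\setminus\{0\}$. It is *unordered*: no two distinct points of $\Sigma$ satisfy $x\le y$. It is bounded, and bounded away from $0$, locally uniformly in $\lambda$.

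For $\{i,j,k\}=\{1,2,3\}$ put $\Delta_{ij}=a_{ii}a_{jj}-a_{ij}a_{ji}$. The edge $\Sigma_{ij}=\Sigma\cap\{x_k=0\}$ has one of four types.

- **(a)** $g_{ij}=g_{ji}=0$. Then $f_i=f_j=0$ on the edge.
- **(b)** $g_{ij},g_{ji}>0$. Then $\Delta_{ij}>0$. The open edge contains one equilibrium $R_{ij}$, a hyperbolic sink in the plane $x_k=0$.
- **(c)** $g_{ij},g_{ji}<0$. Then $\Delta_{ij}<0$. The open edge is the unstable manifold, in that plane, of a hyperbolic saddle $R_{ij}$.
- **(d)** Otherwise the open edge is one orbit. It runs from $R_i$ to $R_j$ if $g_{ji}\ge0\ge g_{ij}$.

In particular, periodic orbits lie in the open orthant.

Let $\pi$ be the projection along a vector $v\gg0$ onto a complementary plane $W$. Since $\Sigma$ is unordered, it is a graph $\{u+h(u)v:u\in\pi\Sigma\}$, where the Lipschitz constant of $h$ is bounded in terms of $v$ and $W$. Extend $h$ to $W$ with the same constant. Then $\pi$ conjugates the flow on $\Sigma$ to the flow on $\pi\Sigma$ of the locally Lipschitz planar field

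$$\bar X(u)=\pi X(u+h(u)v).$$

At an equilibrium $p\gg0$, take for $v$ the Perron vector of the positive matrix $-DX(p)=\operatorname{diag}(p)A$, and for $W$ the complementary invariant plane. With the origin at $p$, the term involving $h$ drops out to first order:

$$\bar X(u)=Bu+O(|u|^2),\qquad B=DX(p)|_W.\tag{2}$$

This estimate is locally uniform in $(p,\lambda)$, and $\det B$ has the sign of $\det A$.

**Lemma 1.**

1. *Let $q\in\Sigma_{\lambda_0}$ be a regular point. For $\lambda$ near $\lambda_0$, each periodic orbit of $X_\lambda$ meets a sufficiently small transversal disc at $q$ at most once.*
2. *If $X_\lambda$ has a periodic orbit, then $\det A>0$ and $p=A^{-1}r\gg0$. Every periodic orbit surrounds $p$ in $\Sigma$ and has time average $p$.*

*Proof.* (1) The Lipschitz bound gives $\pi X_{\lambda_0}(q)\ne0$. If $\Sigma_\lambda$ passes close to $q$, the same bound makes $\bar X_\lambda$ transverse to a fixed short segment through $\pi q$ perpendicular to this vector. A closed planar orbit meets a transversal segment at most once. This proves the claim for a disc parallel to $v$, and a flow box transfers it to any other disc.

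(2) A periodic orbit surrounds an equilibrium $p\gg0$. If $\det A=0$, a segment of equilibria joins $p$ to the boundary. This segment lies in $\Sigma$ and so meets the periodic orbit, which is absurd. Thus $p$ is the only interior equilibrium, and it has index $+1$ for $\bar X$. By (2), $\det A>0$. Finally, $\oint f_i\,dt=\oint d\log x_i=0$ gives the time average. ∎

A *limit periodic set* at $\lambda_0$ is a Hausdorff limit $K$ of periodic orbits $\gamma_n$ of $X_{\lambda_n}$, where $\lambda_n\to\lambda_0$. It is a compact connected invariant subset of $\Sigma_{\lambda_0}$. It has the following property.

> $(*)$ If $q\in K\neq\{q\}$ is an equilibrium and $U$ is a small closed ball about $q$, then $K\cap\partial U$ contains a point whose forward orbit stays in $U$, and a point whose backward orbit stays in $U$.

To see this, take limits of the entry and exit points of arcs of $\gamma_n$ in $U$ that approach $q$.

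**Proposition 2.** *Assume $\det A\ne0$ and $p=A^{-1}r\gg0$ at $\lambda_0$. Up to relabelling the species, every limit periodic set $K$ is one of the following:*

- **(i)** *the point $p$, and $B$ has eigenvalues $\pm i\omega\neq0$;*
- **(ii)** *a periodic orbit;*
- **(iii)** *the boundary cycle $R_1\to R_2\to R_3\to R_1$, with hyperbolic vertices;*
- **(iv)** *a cycle $R_{13}\to R_1\to R_{12}\to R_{13}$ with hyperbolic vertices, whose first two connections lie on edges and whose last is interior;*
- **(v)** *the boundary cycle $R_1\to R_2\to R_3\to R_1$, with $g_{31}=g_{32}=0$ and $g_{21},g_{13}>0>g_{12},g_{23}$.*

*In (iii) and (iv), each vertex has a one-dimensional unstable manifold.*

*Proof.* By Lemma 1, $\det A>0$ and $\det B>0$.

Suppose $p\in K$. If $\operatorname{tr}B\ne0$, then (2) gives a quadratic Lyapunov function on a neighbourhood of fixed size, which keeps $\gamma_n$ away from $p$. So the eigenvalues are imaginary. By (2), the projection of $\gamma_n$ makes a full turn while $|u|$ changes by a bounded factor. Short rays are transversals, so it then closes, and $K=\{p\}$.

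If $K$ contains a periodic orbit, then $\gamma_n$ follows it once and closes, by Lemma 1. This gives (ii).

Assume from now on that neither case occurs. If $K$ meets $\Sigma_{ij}$, the points where $x_k$ is minimal on $\gamma_n$ accumulate at a point of $\Sigma_{ij}$ with $f_k=0$. Since $f$ vanishes only at $p$, that edge is not of type (a). Thus $K$ contains finitely many equilibria. We also record the Schur complement formula

$$f_k(R_{ij})=p_k\det A/\Delta_{ij}.\tag{3}$$

*Case 1: $K$ lies in the boundary of the orthant.* By $(*)$, $K$ contains no $R_{ij}$, and with each of its vertices it contains an incoming and an outgoing edge. So $K$ is the whole boundary cycle.

A limit of the normalized time measures on $\gamma_n$ is an invariant probability measure on $K$. It therefore equals $\sum t_j\delta_{R_j}$. Its barycentre is $p$, so all $t_j>0$, and $\sum_jg_{ij}t_j=f_i(p)=0$. Hence in each row of $G$, either both off-diagonal entries vanish or neither does. Two zero rows would give an edge of type (a). This leaves (iii) and (v).

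*Case 2: $K$ contains a point $q\gg0$.* The $\alpha$- and $\omega$-limit sets of $q$ contain no regular point. Otherwise the nonperiodic orbit of $q$ would meet a small transversal in two distinct points, and so would $\gamma_n$. Each limit set is therefore a single boundary equilibrium.

Neither limit set is a vertex $R_i$. To prove this, define $V_j$ near $R_i$ for each $j\ne i$. If $g_{ji}\ne0$, put $V_j=x_j$. If $g_{ji}=0$, then $g_{ij}\ne0$ because the edge is not of type (a), and $g_{ki}\ne0$ because $R_i\neq p$. In that case put

$$V_j=x_jx_i^{-r_j/r_i}e^{Cx_k},\qquad\text{so that}\qquad \dot V_j/V_j=c_jx_j+(c_k+Cf_k)x_k .$$

Here $c_j,c_k$ are constants, and $c_j$ has the sign of $-g_{ij}$. Choose $C$ so that both coefficients have the same sign near $R_i$.

In either case $\dot V_j$ has a fixed strict sign where $V_j>0$. If an interior orbit tends to $R_i$ in one time direction, both $V_j$ and $V_k$ decrease in that direction. Then $V_j+V_k$ is a strict Lyapunov function at $R_i$ on $\Sigma$, contradicting $(*)$.

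So both limit sets are edge equilibria. The transverse eigenvalue (3) is positive at $\alpha(q)$ and negative at $\omega(q)$. After relabelling, $\alpha(q)=R_{12}$ has type (b) and $\omega(q)=R_{13}$ has type (c).

The homogeneous linear form $f_2/r_2-f_3/r_3$ is positive at $R_1$ and negative at $R_{13}$. It is therefore negative at $R_3$, that is, $g_{23}<0$. Since also $g_{13}<0$, the vertex $R_3$ is a sink, and $R_3\notin K$ by $(*)$.

The points $R_{13},R_1,R_{12}$ are hyperbolic with one-dimensional unstable manifolds. After passing near $q$, the orbit $\gamma_n$ must leave $R_{13}$ towards $R_1$, leave $R_1$ towards $R_{12}$, and leave $R_{12}$ along the orbit of $q$. By Lemma 1 it then closes. This gives (iv). ∎

## 3. Counting zeros

In this section $\lambda$ ranges near $0$ in some $\mathbb C^d$. A holomorphic function is called *real* if it is real for real arguments.

### 3.1 Division

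**Lemma 3.** *Let $D=\sum_\alpha D_\alpha(\zeta)\lambda^\alpha\not\equiv0$ be bounded and holomorphic on the product of a domain $S\subset\mathbb C$ and a ball. Let $\mathcal V$ be the linear span of the $D_\alpha$. There is a holomorphic germ $\varphi(\lambda)\in\mathbb C^s$ with the following properties.*

1. *If $\lambda_n\to0$ and $D(\cdot,\lambda_n)\not\equiv0$, then $\varphi(\lambda_n)\neq0$ for large $n$. A subsequence of $D(\cdot,\lambda_n)/|\varphi(\lambda_n)|$ converges uniformly to a nonzero element of $\mathcal V$.*
2. *Let $E=\sum E_\alpha\lambda^\alpha$ be a holomorphic germ with values in a Banach space. If the $E_\alpha$ satisfy every finite linear relation satisfied by the $D_\alpha$, then $\|E(\lambda)\|=O(|\varphi(\lambda)|)$.*

*Proof.* Let $\mathfrak m$ be the maximal ideal of $\mathbb C\{\lambda\}$, and $\mathcal J$ the ideal generated by the germs $D(\zeta,\cdot)$, $\zeta\in S$. Choose $\varphi_i=D(\zeta_i,\cdot)$, $1\le i\le s$, forming a basis of $\mathcal J/\mathfrak m\mathcal J$. They generate $\mathcal J$ by Nakayama's lemma. We need two observations.

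First, if $\ell$ is any linear functional on $\mathcal V$ and $g=\sum\ell(D_\alpha)\lambda^\alpha$ converges, then $g\in\mathcal J$. Indeed, on the span of the $D_\alpha$ with $|\alpha|<k$, the functional $\ell$ is a combination of point evaluations. So $g\in\mathcal J+\mathfrak m^k$ for every $k$, and Krull's intersection theorem applies.

Second, let $F$ be Banach-valued and $h\ge0$. If $\ell(F(\lambda))=O(h(\lambda))$ as $\lambda\to0$ for every continuous functional $\ell$, then $\|F\|=O(h)$. Otherwise choose $\lambda_n\to0$ with $\|F(\lambda_n)\|>nh(\lambda_n)$. The vectors $nF(\lambda_n)/\|F(\lambda_n)\|$ are then weakly bounded but not bounded, which is impossible.

These two observations prove (2).

For (1), Krull's theorem gives $k$ such that the $\varphi_i$ are linearly independent modulo $\mathfrak m\mathcal J+\mathfrak m^k$. Choose functionals $\theta_j$ on $\mathbb C\{\lambda\}$ that vanish on this ideal and satisfy $\theta_j(\varphi_i)=\delta_{ij}$. Then $g-\sum\theta_j(g)\varphi_j\in\mathfrak m\mathcal J$ for all $g\in\mathcal J$.

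The functions $v_j(\zeta)=\theta_j(D(\zeta,\cdot))$ lie in $\mathcal V$. They are linearly independent because $v_j(\zeta_i)=\delta_{ij}$. For every $\ell\in H^\infty(S)^*$, the first observation gives $\ell(D-\sum\varphi_jv_j)\in\mathfrak m\mathcal J$. The second then gives

$$\Big\|D(\cdot,\lambda)-\sum\varphi_j(\lambda)v_j\Big\|_\infty=O(|\lambda||\varphi(\lambda)|),$$

and (1) follows. ∎

By (1) and Hurwitz's theorem we recover a classical fact: for small $\lambda$, the nonzero functions $D(\cdot,\lambda)$ have a bounded number of zeros on any fixed compact subset of $S$. We need the same conclusion on a half-line.

### 3.2 A class of functions

Write $\zeta=\sigma+i\tau$, and for small $\varepsilon>0$ put

$$\Omega_\varepsilon=\{(\zeta,\lambda):\ \sigma>1/\varepsilon,\quad|\tau|<\varepsilon\sigma^2,\quad|\lambda||\zeta|<\varepsilon\sigma\}.$$

We consider functions holomorphic on some $\Omega_\varepsilon$, and we shrink $\varepsilon$ freely. We write $F=O_N$ if $|F|\le Ce^{-N\sigma}$ on some $\Omega_\varepsilon$.

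A point of $\Omega_{\varepsilon/4}$ can be moved by $1$ in $\zeta$, or by $1/(C\sigma)$ in $\lambda$, without leaving $\Omega_\varepsilon$. By Cauchy's estimates, $\partial_\zeta$ preserves $O_N$, and $\partial_\lambda$ maps $O_N$ to $O_{N'}$ for every $N'<N$.

An operator $L=\prod_{k=1}^m(\partial_\zeta+\mu_k(\lambda))$ is *admissible* if the $\mu_k$ are real holomorphic germs. An *exponential polynomial* is a holomorphic function on $\mathbb C\times(\text{ball})$ annihilated by an admissible operator.

An $m\times m$ matrix $M$ of bounded norm, with eigenvalues $\mu_k$, satisfies

$$\|e^{-\zeta M}\|\le C(1+|\zeta|)^m\max_k|e^{-\mu_k\zeta}|,\tag{4}$$

as one sees by unitary triangularization. On $\Omega_\varepsilon$ we have $\operatorname{Re}(\mu_k(\lambda)\zeta)=\mu_k(0)\sigma+O(\varepsilon\sigma)$. So an exponential polynomial is $O_N$ for every $N<\min_k\mu_k(0)$.

**Definition.** $F\in\mathcal A$ if for every $N$ there is an exponential polynomial $P$ with $F=P+O_N$. We write $F\in\mathcal A_+$ if in addition $F=O_c$ for some $c>0$. Vector functions are treated componentwise.

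**Lemma 4.**

1. *$\mathcal A$ is an algebra, closed under differentiation, that contains the holomorphic germs in $\lambda$.*
2. *$\mathcal A$ and $\mathcal A_+$ are preserved by $F\mapsto F(a(\lambda')\zeta+b(\lambda'),\phi(\lambda'))$, for real germs $a,b,\phi$ with $a(0)>0$ and $\phi(0)=0$.*
3. *If $F\in\mathcal A$ has parameters $(\lambda,\eta)$ and $g\in\mathcal A_+$ has parameters $\lambda$, then $F(\zeta,\lambda,g)\in\mathcal A$.*
4. *If $\Theta\in\mathcal A_+$ is real, with parameters $(\lambda,\eta)$, then $\eta=\Theta(\zeta,\lambda,\eta)$ has a real solution $\eta(\zeta,\lambda)\in\mathcal A_+$. For large real $\zeta$ and small $\lambda$, it is the only solution in a fixed ball about $0$.*
5. *If for every $N$ there is an admissible $L$ with $LF=O_N$, then $F\in\mathcal A$.*

*Proof.* (1) It suffices to treat exponential polynomials. A sum is annihilated by the product of the two operators. A product is annihilated by $\prod_{k,l}(\partial_\zeta+\mu_k+\mu'_l)$, by the Cayley–Hamilton theorem for the tensor product of the two companion systems. If $LP=0$, then $L\partial_\zeta P=0$ and $L^2\partial_\lambda P=0$.

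(2) On $\Omega_{\varepsilon'}$ we have $a\zeta+b=a(0)\zeta+O(\varepsilon'\sigma)$. So the substitution maps $\Omega_{\varepsilon'}$ into $\Omega_\varepsilon$ for small $\varepsilon'$, and turns $O_N$ into $O_{a(0)N/2}$ for $N>0$. It also preserves exponential polynomials.

(3) Expand $F$ in powers of $\eta$. Each Taylor term lies in $\mathcal A$ by (1) and (2). The remainder of order $k$ is bounded by $Ce^{M\sigma}(C\sigma|g|)^k$, with $M$ independent of $k$. This is $O_N$ for large $k$.

(4) Choose $c>0$ such that $\Theta$ and $\partial_\eta\Theta$ are $O_c$. On a small $\Omega_\varepsilon$, the map $\Theta$ preserves the ball $|\eta|\le e^{-c\sigma/2}$ and has Lipschitz constant at most $e^{-c\sigma/2}$ there. The iterates $\eta_k$ of $0$ lie in $\mathcal A_+$ by (3). They converge uniformly, and the limit satisfies $\eta-\eta_k=O_{ck/2}$. So $\eta\in\mathcal A_+$. For large real $\zeta$, the map $\Theta$ is a contraction on a fixed ball, which gives uniqueness.

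(5) Given $g=O_N$ and $\delta>0$, we solve $(\partial_\zeta+\mu)E=g$ with $E=O_{N-\delta}$. If $\mu(0)<N$, take

$$E=-\int_0^\infty e^{\mu s}g(\zeta+s,\lambda)\,ds.$$

If $\mu(0)\ge N$, take $E=\int_R^\zeta e^{\mu(s-\zeta)}g(s,\lambda)\,ds$ along the path $R\to\sigma\to\zeta$, with $R$ fixed and large. On $\Omega_{\varepsilon'}$ this is bounded by $C\sigma^2e^{-N\sigma+C\varepsilon'\sigma}$.

Inverting the factors of $L$ in turn gives $E=O_{N-1}$ with $L(F-E)=0$. The $\zeta$-slices of $\Omega_\varepsilon$ are connected, so $F-E$ extends to an exponential polynomial. ∎

**Theorem 5.** *Let $D\in\mathcal A$ be real. There are $R,M$ such that for all small real $\lambda$, the function $D(\cdot,\lambda)$ either vanishes identically or has at most $M$ zeros in $[R,\infty)$.*

*Proof.* After multiplying by an exponential, $D$ is bounded on some $\Omega_\varepsilon$. Fix $R>2+1/\varepsilon$, and let $S=\{\sigma>R-2,\ |\tau|<2\}$. Suppose that $\lambda_n\to0$ is real and that $D(\cdot,\lambda_n)\not\equiv0$ has at least $n$ zeros in $[R,\infty)$. By Lemma 3 we may assume

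$$F_n:=D(\cdot,\lambda_n)/|\varphi(\lambda_n)|\longrightarrow F\in\mathcal V\setminus\{0\}\quad\text{uniformly on }S.$$

*Step 1: $F$ is not flat.* By Cauchy's estimates in $\lambda$, the function $F$ is holomorphic and $O(|\zeta|^k)$, for some $k$, on $\{\sigma>1/\varepsilon,\ |\tau|<\varepsilon\sigma^2\}$. For large $C$, the map $z\mapsto z+C\sqrt{1+z}$ sends the right half-plane into this domain.

A bounded holomorphic function on the right half-plane that decays faster than every exponential on the positive axis is zero (Phragmén–Lindelöf; see [IY, §24]). Apply this to the pullback of $F/\zeta^k$. We obtain $N_0$ such that $F$ is not $O(e^{-N_0\zeta})$ on the real axis.

*Step 2: the remainder can be divided by $|\varphi|$.* Write $D=P+O_{N_0+1}$ with $LP=0$. Taking real parts, we may assume $P$ is real. Choose $N\in(N_0,N_0+1)$ different from all $\mu_k(0)$.

Factor $L=L_1L_2$ according as $\mu_k(0)<N$ or $\mu_k(0)>N$. The two factors are coprime at $\lambda=0$. Bézout's identity gives $P=P_1+P_2$ with $L_iP_i=0$, and $P_2=O_N$. After renaming,

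$$D=P+E,\qquad E=O_N,\qquad LP=0,\qquad \mu_k(0)<N\quad(1\le k\le m).$$

The Taylor coefficients $P_\alpha$ are combinations of the functions $\zeta^je^{-\mu_k(0)\zeta}$. No nonzero combination of these is $O(e^{-N\zeta})$. So every linear relation among the $D_\alpha$ also holds among the $E_\alpha$.

Apply Lemma 3(2) in the Banach space $e^{-N\zeta}H^\infty(S')$, where $S'=\{\sigma>R'-2,\ |\tau|<2\}$ and $R'$ is large. For large $n$ we get

$$F_n=P_n+E_n,\qquad L_{\lambda_n}P_n=0,\qquad|E_n|\le C_0e^{-N\sigma}\ \text{ on }S',$$

with $C_0>0$ independent of $n$.

*Step 3: counting.* Let $j_n=(P_n,P_n',\dots,P_n^{(m-1)})$. Then $|j_n(R')|$ is bounded away from zero for large $n$. Otherwise a subsequence of $P_n$ would tend to zero, giving $|F|\le C_0e^{-N\sigma}$, contrary to Step 1. By (4), applied backwards from $\zeta$ to $R'$, there are $c>0$ and $\nu<N$ such that

$$|j_n(\zeta)|\ge ce^{-\nu\zeta}\qquad(\zeta\ge R').\tag{5}$$

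The zeros of $F_n$ in $[R',\infty)$ lie in $Z_n=\{\zeta\ge R':|P_n|\le C_0e^{-N\zeta}\}$. By Rolle's theorem, each of the two functions $P_n\pm C_0e^{-N\zeta}$ has at most $m$ real zeros. So $Z_n$ has at most $2m+1$ components.

The solutions of $L_\lambda y=0$ with unit initial jet, for $\lambda$ in a small closed ball, form a compact family of nonzero entire functions. Hence $\max_{[\zeta,\zeta+1]}|P_n|\ge c'|j_n(\zeta)|$. By (5), beyond a point independent of $n$, the set $Z_n$ contains no interval of length one.

The zeros of $F_n$ in $[R,\infty)$ are therefore covered by a bounded number of unit intervals. So there are intervals $[\zeta_n,\zeta_n+1]\subset[R,\infty)$ in which the number of zeros tends to infinity.

If $\zeta_n$ has a bounded subsequence, this contradicts Hurwitz's theorem, since $F_n\to F\ne0$. If $\zeta_n\to\infty$, then by (5) a subsequence of $F_n(\zeta_n+s)/|j_n(\zeta_n)|$ converges on $|s|<2$ to a nonzero solution of $L_0y=0$. This also contradicts Hurwitz's theorem. ∎

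## 4. Passage near a saddle

Consider a real analytic family of hyperbolic saddles in $\mathbb R^3$ with one unstable direction. Assume that the three eigenvalues are real and analytic in $\lambda$. Resonances and a double stable eigenvalue are allowed.

The stable and unstable manifolds are analytic and depend analytically on $\lambda$, by the holomorphic Hadamard–Perron theorem (see [IY, §7]). Straighten them, divide the field by a positive analytic function, and make a linear change of coordinates with rescaling. We obtain

$$\dot\xi=F(\xi,y,\lambda),\qquad\dot y=y,\qquad F(0,y,\lambda)=0,\qquad\operatorname{Re}\langle F,\xi\rangle\le-c|\xi|^2,\tag{6}$$

with $0<c<1$, on the complex domain $\xi\in\mathbb C^2$, $|\xi|<3$, $|y|<3$. Let $-\mu_1(\lambda),-\mu_2(\lambda)$ be the eigenvalues of $M=\partial_\xi F(0,0,\lambda)$.

The orbit starting at $(\xi,e^{-\zeta})$ reaches $y=1$ at time $\zeta$. Denote its $\xi$-coordinate there by $\Phi(\zeta,\xi,\lambda)$. For a real holomorphic function $H$ on the chart with $H(0,0,\lambda)=0$, put

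$$\Psi_H(\zeta,\xi,\lambda)=\int_0^\zeta H(\xi(t),e^{t-\zeta},\lambda)\,dt.$$

Let $\mathcal F^t$ be the flow of $F(\cdot,0,\lambda)$, and put

$$\Psi_H^\infty(\xi,\lambda)=\int_0^\infty H(\mathcal F^t\xi,0,\lambda)\,dt+\int_0^\infty H(0,e^{-t},\lambda)\,dt.$$

This function is holomorphic.

**Proposition 6.** *Fix a real $\xi^0$ with $|\xi^0|<1$, and regard $\xi-\xi^0$ as additional parameters. Then $\Psi_H-\Psi_H^\infty$ and $\Phi$ belong to $\mathcal A_+$.*

*Proof.* Since $\Phi=\Psi_F-\Psi_F^\infty$, it suffices to treat $\Psi=\Psi_H$. All estimates below are locally uniform in $|\xi|<2$.

*Step 1: continuation to $\Omega_\varepsilon$.* Integrate (6) along the path $0\to\sigma/2\to\sigma/2+i\tau\to\zeta$.

On the first leg, $|\xi(t)|\le2e^{-ct}$. For fixed $t$, the value $\xi(t)$ is a bounded holomorphic function of $y(t)$ in the unit disc. Schwarz's lemma gives $\xi(t)-\mathcal F^t\xi=O(|y(t)|)$. So this leg contributes the first integral in $\Psi^\infty_H$, up to $O(e^{-c\sigma/2})$.

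On the second leg, $|y|=e^{-\sigma/2}$ and $F=M\xi+O(|\xi|(|\xi|+|y|))$. If $\varepsilon$ is small, (4) gives $\|e^{isM}\|\le e^{c\sigma/8}$ for $|s|\le|\tau|$. As long as $|\xi|\le4e^{-3c\sigma/8}$, variation of constants gives

$$|\xi|\le2e^{-3c\sigma/8}+C\sigma^2e^{-5c\sigma/8}<3e^{-3c\sigma/8}.$$

So the solution exists and obeys this bound on the whole leg. The leg contributes $O(\sigma^2e^{-3c\sigma/8})$.

On the third leg, $|\xi|$ does not increase, and $y$ runs along the real axis from $e^{-\sigma/2}$ to $1$. This leg contributes the second integral in $\Psi^\infty_H$, up to $O(\sigma e^{-3c\sigma/8})$.

The path depends continuously on $\zeta$, so $\Psi$ is holomorphic on $\Omega_\varepsilon$. We have shown that $\Psi-\Psi_H^\infty=O_{c/4}$.

*Step 2: expansions.* We prove by induction on $N\ge0$ that $L\Psi=O_N$ for some admissible $L=L(\partial_\zeta)$ independent of $\xi$. Lemma 4(5) then completes the proof. For $N=0$, take $L=1$.

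Put $\mathcal L=F(\xi,0,\lambda)\cdot\partial_\xi$. Differentiating $\Psi$ along orbits gives

$$(\partial_\zeta-\mathcal L)\Psi=g:=H(\xi,e^{-\zeta},\lambda)+\big(F(\xi,e^{-\zeta},\lambda)-F(\xi,0,\lambda)\big)\cdot\partial_\xi\Psi.$$

Expanding $H$ and $F$ in powers of $y$, with coefficients $H_j$ and $F_j$, we get

$$g=\sum_{j=0}^Ne^{-j\zeta}H_j+\sum_{j=1}^Ne^{-j\zeta}F_j\cdot\partial_\xi\Psi+O_{N+1}.$$

Suppose $L\Psi=O_N$. Then the admissible operator

$$L'=\prod_{j=0}^N(\partial_\zeta+j)\prod_{j=1}^NL(\partial_\zeta+j)$$

satisfies $L'g=O_{N+1}$.

Choose $n$ with $c(n+1)\ge2(N+1)$. On $n$-jets at $\xi=0$, the operator $\mathcal L$ has characteristic polynomial

$$\chi(t)=\prod_{k_1+k_2\le n}(t+k_1\mu_1+k_2\mu_2).$$

So $w=\chi(\mathcal L)L'\Psi$ and $\tilde g=\chi(\mathcal L)L'g$ vanish to order $n+1$ at $\xi=0$. They satisfy $w=O_0$, $\tilde g=O_{N+1}$ and $(\partial_\zeta-\mathcal L)w=\tilde g$. Hence

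$$w(\zeta,\xi)=w(\zeta-\sigma/2,\mathcal F^{\sigma/2}\xi)+\int_0^{\sigma/2}\tilde g(\zeta-t,\mathcal F^t\xi)\,dt.$$

The shifted points lie in $\Omega_\varepsilon$ when $(\zeta,\lambda)\in\Omega_{\varepsilon/4}$. By Schwarz's lemma, composition with $\mathcal F^t$ gains a factor $e^{-c(n+1)t}$ in both terms. Therefore $w=O_{N+1}$.

Finally, $\chi(\partial_\zeta)-\chi(\mathcal L)$ is a multiple of $\partial_\zeta-\mathcal L$, and $(\partial_\zeta-\mathcal L)L'\Psi=O_{N+1}$. So $\chi(\partial_\zeta)L'\Psi=O_{N+1}$, which completes the induction. ∎

## 5. Finite cyclicity

**Proposition 7.** *Let $K$ be of type (i), (ii), (iii) or (iv). There are $\delta>0$ and $M$ such that, for $|\lambda-\lambda_0|<\delta$, the field $X_\lambda$ has at most $M$ limit cycles within Hausdorff distance $\delta$ of $K$.*

*Proof.* In each case we construct a scalar function $D(\cdot,\lambda)$ such that distinct periodic orbits near $K$ give distinct zeros. If $D(\cdot,\lambda)\equiv0$, these orbits belong to a nonconstant continuous family of periodic orbits, and so are not limit cycles. It therefore suffices to bound the zeros when $D(\cdot,\lambda)\not\equiv0$. The first two reductions are standard (compare [XL, LTY]).

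*Type (ii).* By Lemma 1, nearby periodic orbits are fixed points of the analytic Poincaré map of a transversal disc. In the coordinates $\log x_i$, the variational equation is

$$\dot u=-A\operatorname{diag}(x(t))\,u.\tag{7}$$

Its trace is negative, so the derivative of the Poincaré map is not the identity. The implicit function theorem solves one of the two fixed point equations for one variable. The other equation defines an analytic function $D$, to which the remark after Lemma 3 applies.

*Type (i).* Write $x=p(\lambda)+u+\rho s\,v(\lambda)$, where $v(\lambda)$ is the Perron vector. Here $u=\rho(\cos\theta,\sin\theta)$ in an analytic basis of $W(\lambda)$ in which $B(\lambda_0)$ generates a rotation. The system is analytic in $(\rho,s,\theta,\lambda)$. At $\rho=0$, $\lambda=\lambda_0$ it reads $\dot\theta=\omega$, $\dot s=-\mu s$, where $\mu>0$ is the Perron root.

On $\Sigma$ the coordinate $s$ is bounded, by the Lipschitz estimate. Small periodic orbits close after one turn, so they give fixed points of the map $(\rho,s)\mapsto(\rho',s')$ from $\theta=0$ to $\theta=2\pi$. At $\rho=0$, $\lambda=\lambda_0$ we have $s'=e^{-2\pi\mu/\omega}s$. So these fixed points have small $s$, and $s'=s$ determines an analytic function $s(\rho,\lambda)$. Take $D=\rho'-\rho$ on this curve and conclude as before.

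*Types (iii) and (iv).* Translate $\lambda_0$ to $0$. Write the cycle as $q_1\to q_2\to q_3\to q_1$, in the order of Proposition 2. The eigenvalues at each $q_j$ are real and analytic in $\lambda$. Indeed, the Jacobian at $R_i$ is triangular. At $R_{ij}$ it is block triangular, and its $2\times2$ block has negative entries, hence distinct real eigenvalues.

Take a small chart (6) at each $q_j$, with the outgoing connection in $y>0$. Indices are taken modulo 3. Flowing for a fixed long time maps the point $(\xi,1)$ of chart $j$, for small $\xi$, to a point $(\Xi_j(\xi,\lambda),Y_j(\xi,\lambda))$ of chart $j+1$. These maps are analytic, with $|\Xi_j(0,0)|<1$ and $Y_j(0,0)=0$.

By Lemma 1, a periodic orbit close to $K$ crosses each exit section $y=1$ exactly once near $\xi=0$, say at $\xi_j$. We have $Y_j(\xi_j,\lambda)>0$. Otherwise the orbit would converge to $q_{j+1}$ or follow the unstable branch that is not in $K$. So the passage times $\zeta_j$ are large, and

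$$\xi_j=\Phi_j\big(\zeta_j,\Xi_{j-1}(\xi_{j-1},\lambda),\lambda\big),\qquad j=1,2,3,\tag{8}$$

$$e^{-\zeta_{j+1}}=Y_j(\xi_j,\lambda),\qquad j=1,2,3.\tag{9}$$

Conversely, a real solution of (8)–(9) with small $\xi_j$ and large $\zeta_j$ gives a periodic orbit.

For $j=1,2$, let $u_j$ be the original coordinate that vanishes on the connection $q_j\to q_{j+1}$. Thus $(u_1,u_2)=(x_3,x_1)$ in case (iii), and $(u_1,u_2)=(x_2,x_3)$ in case (iv). Three facts hold for all small $\lambda$.

- The invariant plane $u_j=0$ is locally the stable manifold of $q_{j+1}$. So $Y_j$ equals the value of $u_j$ at the exit point of chart $j$, times a positive analytic function.
- The coordinate $u_j$ is positive on the connection arriving at $q_j$. So $\log u_j$ at the entry point $(\Xi_{j-1},Y_{j-1})$ is analytic in $(\xi_{j-1},\lambda)$.
- In chart $j$ we have $\dot u_j=u_j(-a_j(\lambda)+H_j)$, with $a_j>0$ and $H_j(0,0,\lambda)=0$.

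Integrate the last equation. Given (8) and the equation $j=3$ of (9), the equations $j=1,2$ of (9) are successively equivalent to

$$\zeta_{j+1}=a_j(\lambda)\zeta_j+b_j(\xi_{j-1},\xi_j,\lambda)-s_j,\tag{10}$$

$$s_j=(\Psi_{H_j}-\Psi_{H_j}^\infty)\big(\zeta_j,\Xi_{j-1}(\xi_{j-1},\lambda),\lambda\big),\tag{11}$$

where the $b_j$ are real analytic germs.

Put $\zeta=\zeta_1$ and $\eta=(\xi_1,\xi_2,\xi_3,s_1,s_2)$. Use (10) to define $\zeta_2$ and $\zeta_3$. They are affine in $\zeta$, with positive slopes and with coefficients analytic in $(\lambda,\eta)$. By Proposition 6 and Lemma 4(2), equations (8) and (11) take the form $\eta=\Theta(\zeta,\lambda,\eta)$ with $\Theta\in\mathcal A_+$.

Lemma 4(4) gives a solution $\eta(\zeta,\lambda)\in\mathcal A_+$. A periodic orbit near $K$ has large $\zeta$ and small $\eta$, so it lies on this solution. The remaining equation is

$$D(\zeta,\lambda):=e^{-\zeta}-Y_3(\xi_3(\zeta,\lambda),\lambda)=0.$$

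By Lemma 4(3), $D\in\mathcal A$. Theorem 5 completes the proof. ∎

## 6. The non-hyperbolic cycle

**Proposition 8.** *For a fixed system of type (v), no sequence of limit cycles converges to the boundary cycle.*

*Proof.* Rescale so that the $R_j$ are the unit vectors and $r_3=1$. With $w=1-x_1-x_2-x_3$, the system is

$$\dot x_1=x_1(r_1w-bx_2+cx_3),\qquad\dot x_2=x_2(r_2w+ax_1-dx_3),\qquad\dot x_3=x_3w,$$

where $a,b,c,d>0$. It follows that

$$\dot w=-(r\cdot x)w+(b-a)x_1x_2-cx_1x_3+dx_2x_3.\tag{12}$$

If $r_1=r_2=1$, the ratios $y_i=x_i/x_3$ satisfy $\dot y_1=x_3y_1(c-by_2)$ and $\dot y_2=x_3y_2(ay_1-d)$. Up to a time change, this is Volterra's predator–prey system. All nonconstant interior orbits on $\Sigma$ are then periodic, and there is no limit cycle. So assume that $n_1=a(r_1-1)$ and $n_2=b(r_2-1)$ are not both zero.

*Step 1: an identity.* Put $z=1/x_3$, so that $\dot z=-zw$. For a periodic orbit define

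$$Q=\oint zw^2\,dt,\qquad J_i=\oint zwx_i\,dt=\oint z\dot x_i\,dt\quad(i=1,2).$$

The equations $\oint d\log x_i=0$ give $\oint w\,dt=0$ and $\oint(acx_1-bdx_2)\,dt=0$. Also

$$\frac d{dt}\big[z(ax_1+bx_2)\big]=zw(n_1x_1+n_2x_2)+acx_1-bdx_2.$$

Hence $n_1J_1+n_2J_2=0$. Moreover $J_1+J_2=\oint zw(1-w-x_3)\,dt=-Q$. So every periodic orbit satisfies

$$n_1Q=(n_2-n_1)J_2.\tag{13}$$

Suppose that periodic orbits $\gamma_n$ converge to the boundary cycle. We will find $\alpha>0$ and $\beta\ge0$ such that, along $\gamma_n$,

$$J_2\to+\infty,\qquad Q/J_2\to\beta/\alpha,\qquad\alpha Q-\beta J_2\to+\infty.\tag{14}$$

This is a contradiction. Indeed, (13) and $J_2\ne0$ force $n_1\ne0$, so $Q/J_2$ is constant. The constant must be $\beta/\alpha$, and then $\alpha Q-\beta J_2=0$.

*Step 2: comparison with the edge.* Let $e(t)=(e_1(t),e_2(t))$ be the orbit from $R_1$ to $R_2$ in the plane $x_3=0$, with $e(0)$ close to $R_1$. Put $w_e=1-e_1-e_2$. Both endpoints are hyperbolic in that plane, so $e$ converges exponentially at both ends. Fix $t_1$ such that $e(t)$ is close to $R_2$ for $t\ge t_1$.

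Parametrize $\gamma_n$ as $x(t)$, with $x_2(0)=e_2(0)$ and $x(0)\to(e(0),0)$. Fix a transversal to $\Sigma_{13}$ close to $R_1$, and one to $\Sigma_{23}$ close to $R_2$. By Lemma 1, $\gamma_n$ crosses each once per period, at times $T_-<0<T_+$ respectively. For large $n$, the point $x(t)$ is close to $R_1$ on $[T_-,0]$ and close to $R_2$ on $[t_1,T_+]$.

All constants below are independent of $n$. For some $\kappa>0$ we have $x_2\le Ce^{-\kappa|t|}$ on $[T_-,0]$, and $x_1\le Ce^{-\kappa t}$ on $[0,T_+]$.

We claim that $m=z\,\big((x_1,x_2)-e\big)$ is bounded on $[T_-,T_+]$. It satisfies

$$\dot m=(M(t)-w)m+O(1),$$

where $M(t)$ is the mean of the Jacobian of the planar field between $e(t)$ and $(x_1,x_2)(t)$. On $[T_-,0]$, the matrix $M(t)-w$ is within $\delta$ of

$$\begin{pmatrix}-r_1&-r_1-b\\0&a\end{pmatrix},$$

and our choices make $\delta$ as small as we please.

Integrate the second component backwards from $m_2(0)=0$, and the first component forwards from $m_1(T_-)=O(1)$. This gives $\sup|m|\le C\delta\sup|m|+O(1)$ on $[T_-,0]$, with $C$ independent of $\delta$. So $m$ is bounded there. On $[0,t_1]$ use Gronwall's inequality. On $[t_1,T_+]$ the matrix is close to the Jacobian at the planar sink $R_2$, so $m$ stays bounded. This proves the claim.

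It follows that $w-w_e=O(x_3)$ and $\dot z=-w_ez+O(1)$. Put $Z=z(0)$, which tends to infinity. The function $\rho(t)=\exp(-\int_0^tw_e)$ is bounded above and away from zero, and

$$z(t)=Z\rho(t)+O(|t|)\qquad\text{on }[T_-,T_+].\tag{15}$$

Since $z(T_\pm)$ is bounded, $|T_\pm|\ge Z/C$.

Write $w^\pm=\max(\pm w,0)$. Since $r\cdot x$ is bounded away from zero on $\Sigma$, equation (12) gives

$$\int_{T_-}^0w^+\le C+C\int_{T_-}^0x_2=O(1),\qquad\int_0^{T_+}w^-\le C+C\int_0^{T_+}x_1=O(1).\tag{16}$$

As $w$ is the derivative of $\log x_3$, we conclude that $\int_{T_-}^{T_+}|w|=O(\log Z)$.

On the rest of the orbit, which passes the hyperbolic saddle $R_3$, the function $z$ is bounded and $\int(x_1+x_2)=O(1)$. By (12), also $\int|w|=O(1)$ there. So that arc contributes $O(1)$ to both $Q$ and $J_2$.

*Step 3: asymptotics.* Put

$$\alpha=\int_{\mathbb R}\rho\,\dot e_2\,dt,\qquad\beta=\int_{\mathbb R}\rho\,w_e^2\,dt.$$

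The edge is unordered, so $e_2$ is increasing and $\alpha>0$. We have

$$z\dot x_2=z\dot e_2+\dot m_2+m_2w,\qquad zw^2=zw_e^2+O(|w_e|)+z(w-w_e)^2.$$

Use (15), the exponential decay of $\dot e$ and $w_e$, and $|T_\pm|\ge Z/C$. The result is

$$J_2=\alpha Z+I_1+O(1),\qquad Q=\beta Z+I_2+O(1),$$

where

$$I_1=\int_{T_-}^{T_+}m_2w\,dt,\qquad I_2=\int_{T_-}^{T_+}z(w-w_e)^2\,dt.$$

Both $I_1$ and $I_2$ are $O(\log Z)$, because both integrands are $O(|w|+|w_e|)$. To obtain (14), it remains to show that $I_1\le C$ and $I_2\to+\infty$.

For $I_1$, note that $|m_2w|\le C|w_e|+C|x_2-e_2|$. For $t\le0$ this decays exponentially in $|t|$. For $t\ge0$, the product $m_2w$ can be positive in two ways. If $w<0$, it is at most $Cw^-$, and (16) applies. If $w>0$ and $m_2>0$, then $0<x_2-e_2\le1-e_2$, because $x_2\le1$ on the unordered set $\Sigma$. This again decays exponentially. Hence $I_1\le C$.

For $I_2$, note that $x(T_-+t)$ converges locally uniformly to the orbit on $\Sigma_{13}$ that tends to $R_1$, while $w_e(T_-+t)\to0$. Along that edge orbit, (12) gives

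$$\frac d{dt}(zw)=-(r\cdot x+w)\,zw-cx_1,$$

so $zw\to-c/r_1$. Also $\int_0^\infty w\,dt=-\infty$, because $x_3\to0$. Thus $\int_0^\infty zw^2\,dt=\infty$ along the edge orbit. Fatou's lemma gives $I_2\to+\infty$. ∎

## 7. Proofs of the main theorems

**Proof of Theorem A.** Suppose there are infinitely many limit cycles. By Lemma 1, the hypothesis of Proposition 2 holds. Some sequence of distinct limit cycles converges in the Hausdorff metric, and its limit has one of the types (i)–(v). Proposition 7 excludes (i)–(iv), and Proposition 8 excludes (v). ∎

**Proof of Theorem B.** We may assume that periodic orbits exist for parameters arbitrarily close to $\lambda_0$. Their time averages accumulate at a solution $p\ge0$ of $Ap=r$ at $\lambda_0$. Since $G$ has no zero column, $p$ has at most one zero coordinate. If $\det A=0$, a segment of equilibria in $\mathbb R^3_+$ would contain $p$. So $\det A\ne0$.

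*Case 1: $p\gg0$.* Type (v) cannot occur, because $G$ has no zero row. So the conclusion of Proposition 7 holds for every limit periodic set. For any other nonempty compact set it holds with $M=0$.

For $\lambda$ near $\lambda_0$, all periodic orbits lie in one closed box. The nonempty compact subsets of that box form a compact space in the Hausdorff metric. A finite subcover gives the bound. This is Roussarie's compactness argument [R].

*Case 2: $p$ has one zero coordinate*, say $p=R_{12}$. The edge has type (b) or (c). We show that there is at most one periodic orbit for $\lambda$ near $\lambda_0$.

Let $\gamma_n$ be periodic orbits of $X_{\lambda_n}$, with periods $T_n$ and $\lambda_n\to\lambda_0$. Any limit of their normalized time measures is invariant and has barycentre $p$. It is therefore supported on $\Sigma_{12}$, and hence on $\{R_1,R_2,p\}$. The functions $f_1$ and $f_2$ have mean zero, and $g_{12}g_{21}\ne0$. So the measure is $\delta_p$, and the time average of $|x(t)-p|$ on $\gamma_n$ tends to zero.

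The matrix $A\operatorname{diag}(p)$ has eigenvalues $\mu_1>0$, $\mu_2\ne0$ and $0$, where $\mu_1$ has an eigenvector $v\gg0$. Along $\gamma_n$,

$$(\mu_1-\delta_n(t))v\le A_n\operatorname{diag}(x(t))v\le(\mu_1+\delta_n(t))v,$$

where $\delta_n=C(|x(t)-p|+|\lambda_n-\lambda_0|)$ has time average tending to zero.

Equation (7) preserves order in backward time. So its inverse monodromy matrix is nonnegative and has Perron root $e^{(\mu_1+o(1))T_n}$. By Liouville's formula, the Floquet multipliers of $\gamma_n$ are

$$1,\qquad e^{-(\mu_1+o(1))T_n},\qquad e^{-(\mu_2+o(1))T_n}.$$

If $\mu_2>0$, all periodic orbits for $\lambda$ near $\lambda_0$ are attracting. If $\mu_2<0$, each has a two-dimensional unstable manifold. That manifold lies in $\Sigma$, and by invariance of domain it is a neighbourhood of the orbit in $\Sigma$. So in this case all periodic orbits are repelling in $\Sigma$.

Two periodic orbits would bound an annulus in $\Sigma$ without equilibria, by Lemma 1. By the Poincaré–Bendixson theorem, a nonperiodic orbit in that annulus would tend to periodic orbits in both time directions. This is impossible if all periodic orbits attract, or if all repel. ∎
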